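\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hilb}{\mathrm{Hilb}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Img}{Im}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Base-point freeness on Hilbert schemes of points on K3 surfaces}
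\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a K3 surface whose Picard group is generated by an ample
class $C$, and let $2\delta$ be the divisor of non-reduced subschemes
in $\Hilb^gS$. For $n\geq 2$ we prove that $C-n\delta$ is base-point
free if and only if $C^2\geq 2(g-1)n^2$, and that it is very ample if
$C^2\geq 2(g-1)n^2+2n$. When $C^2=2(g-1)n^2$ this recovers Sawon's
Lagrangian fibration, and in that case we show that all nef line
bundles are base-point free and all ample line bundles are very
ample. The hypothesis on the Picard group can be replaced by an
explicit numerical condition.
\end{abstract}

\section{Introduction}

Which line bundles on the Hilbert scheme of points of a K3 surface
define morphisms?

Let $S$ be a complex projective K3 surface and $g\geq 2$. Then
$$\Pic\Hilb^gS=\Pic S\oplus\Z\delta,$$
where $2\delta$ is the divisor of non-reduced subschemes. The
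Beauville-Bogomolov square of $L=C-n\delta$ is
$$q(L)=C^2-2(g-1)n^2,$$
and it must be non-negative if $L$ is base-point free.

Sawon~\cite{sawon} considered the extreme case $q(L)=0$. He proved that
if $\Pic S=\Z C$ and $n\geq 2$, then $L$ defines a Lagrangian
fibration; a closely related result is due to
Markushevich~\cite{markushevich}. Isotropic classes are now well
understood. Bayer and Macr\`i~\cite{mmp} extended the theorem to moduli
spaces of sheaves and complexes, and Markman~\cite{markman14} and
Matsushita~\cite{matsushita17} to their deformations. Recent preprints
of Engel and Mauri~\cite{em} and of OpenAI~\cite{openai} prove that nef
isotropic line bundles are semiample on all irreducible holomorphic
symplectic manifolds.

When $q(L)>0$ and $L$ is nef, some multiple of $L$ is base-point free,
but much less is known about $L$ itself. For $n=1$ the problem is the
$(g-1)$-very ampleness of $C$, which was settled by
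Knutsen~\cite{knutsen}. This case underlies the results of
Debarre~\cite{debarre} and Pilastro~\cite{pilastro} on general
polarized deformations. For $n\geq 2$ one can look for a single rank $n$
bundle with determinant $C$ which is $(g-1)$-very ample. This was done
by Marian, Oprea, and Pandharipande~\cite{mop} and by
Oprea~\cite{oprea}, and it requires $q(L)$ to be at least about $2gn$.
The case $n=2$, $q(L)=2$ was studied by O'Grady~\cite{ogrady05} for
$g=2$, and by Beri and Manivel~\cite[Theorem 5.1]{bm} under a
hypothesis on the chambers of the movable cone.

We show that the necessary condition $q(L)\geq 0$ is sufficient, and we
also weaken the hypothesis on $\Pic S$. Let $\Xi$ be a lattice in a real
quadratic space of signature $(1,*)$, and let $c\in\Xi$ with $c^2>0$. We
call $c$ \emph{irreducible in $\Xi$} if there is no non-zero
$\xi\in\Xi$ with
$$\xi^2\geq -2\qquad\mbox{and}\qquad 0\leq \xi\cdot c\leq c^2/2.$$
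By Riemann-Roch, an ample class is irreducible in $\Pic S$ exactly when
all curves in its linear system are reduced and irreducible.

\begin{thm}
\label{main}
Let $C$ be a primitive ample class on a K3 surface $S$, and let
$g\geq 2$ and $n\geq 2$. Suppose that $\Pic S=\Z C$, or more generally
that $C/n$ is irreducible in $\Pic S+\Z(C/n)$. Then the line bundle
$L=C-n\delta$ on $\Hilb^gS$ is base-point free if and only if
$$C^2\geq 2(g-1)n^2.$$
If equality holds, the Stein factorization of the resulting morphism is
a Lagrangian fibration. Otherwise the morphism is generically finite
onto its image, and it is a closed embedding if
$C^2\geq 2(g-1)n^2+2n$.
\end{thm}

The irreducibility hypothesis holds whenever
$$\frac{(D\cdot C)^2}{C^2}-D^2>2+\frac{C^2}{4n^2}
\qquad\mbox{for all }D\in\Pic S\setminus\Z C,$$
and hence outside finitely many explicit Noether-Lefschetz divisors. On
the Hilbert schemes of Sawon's theorem we can treat all line bundles.

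\begin{cor}
\label{cone}
Suppose that $\Pic S=\Z C$ with $C$ ample and $C^2\geq 2(g-1)n^2$, where
$g,n\geq 2$. Then $aC-b\delta$ is base-point free for $0\leq b\leq na$
and very ample for $0<b<na$. In particular, if $C^2=2(g-1)n^2$ then
every nef line bundle on $\Hilb^gS$ is base-point free and every ample
line bundle is very ample.
\end{cor}

Sawon's proof, part of which is due to Yoshioka, uses a Fourier-Mukai
equivalence with a K3 surface parameterizing rank $n$ bundles on $S$.
For $q(L)>0$ these bundles move in a space $M$ of dimension $q(L)+2$,
and the transform has no inverse. In place of the inverse we use an
inequality for maps between hyperk\"ahler manifolds, a variant of
Verbitsky's Wirtinger inequality~\cite{verbitsky}. It shows that a base
point of $L$ would produce two sheaves on $M$ whose first Chern classes
decompose $C/n$. The stable kernels and cones to which we apply it come
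from the minimal degree arguments of Yoshioka~\cite{yoshioka} and
Markman~\cite{markman01}.

We do not decide whether $L$ is very ample when $4\leq q(L)<2n$, and the
irreducibility hypothesis is only claimed to be sufficient. In the last
section we prove a similar criterion for moduli spaces of sheaves and
complexes on any projective K3 surface.

\section{A motivating example}

Take $g=n=2$ and $\Pic S=\Z C$ with $C^2=2k\geq 8$. Then
$S\subset\PP^{k+1}$ is cut out by quadrics and contains no lines. A
length two subscheme $Y$ spans a line, and the quadrics through $S$
which contain this line form a hyperplane in the space of all quadrics
through $S$. This gives a morphism from $\Hilb^2S$ to a projective
space, defined by sections of $C-2\delta$
(see~\cite[Remark 3.12]{debarre}). For $k=4$ it is the fibration over
$\PP^2$ from which Sawon starts. For $k=5$ it has degree two onto a
sextic in $\PP^5$~\cite{ogrady05}.

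Now let $F$ be a globally generated stable bundle with Mukai vector
$(2,C,2)$ and four sections. It maps $S$ to the Pl\"ucker quadric
$\mathrm{Gr}(2,4)$, and so determines a quadric through $S$. For reduced
$Y$, this quadric contains the line spanned by $Y$ exactly when
$\HH^0(F\otimes\cI_Y)\neq 0$. For $k>4$ the moduli space of these bundles
has dimension $2k-6>2$. This suggests the general strategy: given
\emph{any} $Y$, we find a bundle $F$, depending on $Y$, such that
$F\otimes\cI_Y$ has no cohomology.

\section{A Mukai dual moduli space}

Let $\Lambda$ be the algebraic part of the Mukai lattice
$\tilde{\HH}(S,\Z)$, so that $\chi(E,F)=-\la v(E),v(F)\ra$. All stability
conditions $\sigma=(Z,\cP)$ will lie in Bridgeland's distinguished
component~\cite{bridgeland}. We write $Z=\la\alpha+i\beta,-\ra$, where
$\alpha$ and $\beta$ span a positive definite plane in $\Lambda_{\R}$.
For a family of objects $\cG$ on $S\times T$, with projection $p$ to $T$,
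and for $x\in\tilde{\HH}(S,\Z)=K_{\mathrm{top}}(S)$, put
$$\lambda_{\cG}(x):=-c_1\big({\bf R}p_*(\cG\otimes x^{\vee})\big),$$
and extend linearly in $x$.

We use the following results of Mukai, O'Grady,
Yoshioka~\cite{yoshioka}, and Bayer and Macr\`i~\cite{proj}; they are
collected in~\cite[Sections 2 and 3]{mmp}. Let $u\in\Lambda$ be
primitive with $u^2\geq 0$.
\begin{enumerate}
\item[(A)] Semistable objects of class $u$ exist for every $\sigma$. For
generic $\sigma$ they are stable, and $M_{\sigma}(u)$ is a projective
manifold of dimension $u^2+2$, deformation equivalent to a Hilbert scheme
of points on a K3 surface. If $u$ has positive rank, the same is true of
the Gieseker moduli space for a general polarization.
\item[(B)] On any of these spaces, the map $\lambda$ of the twisted
universal family restricts to a surjection
$\theta_u:u^{\perp}\to\HH^2(-,\Z)$ which respects Hodge structures and
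takes the Mukai pairing to $q$. Its kernel is $\Z u$ if $u^2=0$, and
zero otherwise.
\item[(C)] Define $x\in\R\alpha+\R\beta$ by
$\la x,-\ra=\Img(-Z(-)/Z(u))$. For generic $\sigma$ the class
$\theta_u(x)$ is ample on $M_{\sigma}(u)$. For arbitrary $\sigma$ it is
therefore nef on the moduli space of an adjacent chamber, which contains
all $\sigma$-stable objects of class $u$.
\end{enumerate}

In this section and the next we fix a stability condition $\sigma$ with
$\beta$ rational, a primitive $w\in\Lambda$ with $w^2\geq 0$, and a
moduli space $M$ of objects of class $w$ as in (A), not necessarily the
one defined by $\sigma$. Let $\cA$ be its twisted universal family. We
also fix a non-empty open subset $U\subset M$, and assume:
\begin{enumerate}
\item[(i)] the objects $A_t$ for $t\in U$ are $\sigma$-stable of phase
$0$; in particular $\la\beta,w\ra=0$ and $Z(w)>0$;
\item[(ii)] the class $m:=\theta_w(-\beta)$ is nef, and $q(B,m)=0$ for
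every prime divisor $B\subset M\setminus U$.
\end{enumerate}

Define $\Psi(E):={\bf R}p_*(\cA^{\vee}\otimes E)$. For a class $a$,
the transform $\Psi(a)$ has rank $-\la a,w\ra$, and
$c_1(\Psi(a))=\lambda_{\cA}(a)$ by duality. A \emph{twisted sheaf} will
mean a coherent sheaf $Q$ on $U$ with the same twist as $\Psi(E)$, so
that $\cA\otimes Q$ is untwisted. We say that $a\in\Lambda$
\emph{represents} $Q$ if $Q$ and $\Psi(a)$ have the same rank, and the
untwisted line bundle $\det Q\otimes\det\Psi(a)^{-1}$ has trivial class
in $\HH^2(U,\Q)$. This notion depends only on the family over $U$.

\begin{lem}
\label{degree}
Every twisted sheaf $Q$ is represented by some $a\in\Lambda$. The number
$$\deg Q:=-\la a,\beta\ra$$
is independent of $a$. It is additive in exact sequences, and
non-negative on torsion sheaves.
\end{lem}

\begin{prf}
Extend $Q$ to $M$. We have $\HH^3(M,\Z)=0$ by~\cite{markman07}, so the
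twist is topologically trivial. After choosing a trivialization, $\cA$
and $Q$ have classes in topological K-theory. Since $w$ is primitive in
a unimodular lattice, there is an $a\in\tilde{\HH}(S,\Z)$ with
$\rk\Psi(a)=\rk Q$. By (B), after adding an element of $w^{\perp}$ we
also have $c_1(\Psi(a))=c_1(Q)$.

To see that $a$ is algebraic, choose $y\in\Lambda$ with
$\la y,w\ra\neq 0$. Then
$$\theta_w\big(\la y,w\ra a-\la a,w\ra y\big)
=-c_1\big(Q\otimes\Psi(y)^{\vee}\big)$$
is of type $(1,1)$, so $a\in\Lambda$ by (B).

If $a'$ also represents $Q$, then $a-a'\in w^{\perp}$ and
$\theta_w(a-a')$ is a combination of divisors in $M\setminus U$. Thus
$\la a-a',\beta\ra=0$ by (ii). Additivity is clear. If $Q$ is torsion,
then $\deg Q=q(c_1(Q),m)$ is the pairing of an effective class with a
nef class.
\end{prf}

\section{Positivity of the transform}

\subsection{The basic inequality}

The first lemma is the only place where we use hyperk\"ahler metrics.
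K3 surfaces are allowed in its statement.

\begin{lem}
\label{wirtinger}
Let $X$ and $X'$ be projective irreducible holomorphic symplectic
manifolds, with symplectic forms $\eta$ and $\eta'$ such that
$q(\eta,\bar{\eta})=q(\eta',\bar{\eta}')$. Let $f:X\dashrightarrow X'$ be
a rational map with $f^*\eta'=\kappa\eta$. If $h$ and $h'$ are nef
classes on $X$ and $X'$, then
$$q(f^*h',h)\geq|\kappa|\sqrt{q(h)q(h')}.$$
\end{lem}

\begin{prf}
By continuity and homogeneity we may assume that $h$ and $h'$ are
K\"ahler, with $q(h)=q(h')=q(\mathrm{Re}\,\eta)$. Let $\omega$ and
$\omega'$ be the Ricci-flat forms in these classes. The three K\"ahler
forms of a hyperk\"ahler metric have equal volumes, and so have equal
squares by the Fujiki relation. Our normalization therefore lets us
write $\eta=\omega_J+i\omega_K$, and likewise for $\eta'$. It follows
that $\eta(e,Je)=|e|^2$ and $|\eta'(e_1,e_2)|\leq|e_1||e_2|$ for real
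tangent vectors. Wherever $f$ is defined, we get
$$|\kappa||e|^2=|\eta'(df(e),df(Je))|
\leq\tfrac12\big(|df(e)|^2+|df(Je)|^2\big).$$
Let $N=\dim X$. Summing over a real orthonormal basis gives
$$f^*\omega'\wedge\omega^{N-1}\geq|\kappa|\,\omega^N.$$
Integrating over a resolution of $f$, we obtain
$f^*h'\cdot h^{N-1}\geq|\kappa|h^N$. By the Fujiki relation this says
$q(f^*h',h)\geq|\kappa|q(h)$.
\end{prf}

\begin{lem}
\label{sign}
Let $U'\subset U$ be open, with complement of codimension at least two
in $U$. Let $Q$ be a twisted sheaf which is locally free of rank $k>0$ on
$U'$, let $E$ be an object on $S$, and let $\epsilon=\pm 1$. Suppose that
$\cG$ is a family of $\sigma$-stable objects over $U'$, with primitive
Mukai vector $u$ and $\Img Z(u)>0$, such that
$$[\cG]=[E\boxtimes\cO_{U'}]+\epsilon[\cA\otimes Q]$$
in K-theory. Then $\epsilon\deg Q>0$.
\end{lem}

\begin{prf}
Let $a$ represent $Q$, so that $k=-\la a,w\ra$. For every class $y$ we
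have, on $U'$,
\begin{equation}
\label{pullback}
\lambda_{\cG}(y)=\epsilon\big(k\lambda_{\cA}(y)+\la y,w\ra c_1(Q)\big)
=\epsilon\,\theta_w\big(ky+\la y,w\ra a\big).
\end{equation}
Take first $y=(0,\eta_S,0)$, where $\eta_S$ is a symplectic form on $S$.
The right-hand side is $\epsilon k$ times the symplectic form
$\eta:=\theta_w(y)$. The kernel of restriction from $\HH^2(M)$ to
$\HH^2(U')$ is spanned by divisors in the complement, so this class is
non-zero on $U'$. Hence the objects $\cG_t$ are not rigid, and
$u^2\geq 0$.

The family defines a rational map $f:M\dashrightarrow M'$ to the moduli
space in (C). By~(\ref{pullback}), the symplectic form
$\eta':=\theta_u(y)$ satisfies $f^*\eta'=\epsilon k\eta$. By (B), the
forms $\eta$ and $\eta'$ are normalized as in Lemma~\ref{wirtinger}.

Now let $x$ be as in (C), and apply that lemma to $m$ and $\theta_u(x)$.
Divisors outside $U'$ do not contribute, by (ii). Thus~(\ref{pullback})
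gives
$$\epsilon\big(-k\la x,\beta\ra+\la x,w\ra\deg Q\big)
\geq k\sqrt{x^2\beta^2}.$$
Here
$$\la x,w\ra=\frac{Z(w)\Img Z(u)}{|Z(u)|^2}>0,$$
whereas $\la\beta,w\ra=0$. So $x$ and $\beta$ are independent vectors in
a positive definite plane, and $\sqrt{x^2\beta^2}>|\la x,\beta\ra|$.
The lemma follows.
\end{prf}

\subsection{Transforms of pure objects}

We work in the abelian category $\cP((0,1])$. As $\beta$ is rational, the
group $\Img Z(\Lambda)$ is infinite cyclic. The \emph{height} of an
object $E$ is $\Img Z(E)$ divided by the positive generator of this
group. The objects of height zero are those of $\cP(1)$. Call $E$
\emph{pure} if it has no non-zero subobject of height zero, that is, if
$E\in\cP((0,1))$. A pure object of height one is stable, and its Mukai
vector is primitive. For $t\in U$ the object $A_t[1]$ has no proper
non-zero subobjects.

Let $E$ be pure. Comparing phases and using Serre duality, we find that
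$\Ext^i(A_t,E)=0$ for $i\neq 0,1$ and $t\in U$. Hence $\Psi(E)$ is
locally on $U$ a complex of vector bundles in degrees $0$ and $1$. Denote
its cohomology sheaves by $\Psi^0(E)$ and $\Psi^1(E)$. Our aim is the
following statement.

\begin{prp}
\label{key}
If $E$ is pure, then every non-zero subsheaf of $\Psi^0(E)$ has negative
degree, and every quotient of $\Psi^1(E)$ of positive rank has positive
degree.
\end{prp}

\begin{lem}
\label{one}
Proposition~\ref{key} holds when $E$ has height one.
\end{lem}

\begin{prf}
Let $K\subset\Psi^0(E)$ be non-zero. Saturation does not lower the
degree, so assume that $K$ is saturated. Outside codimension two, $K$ is
then locally free and $K_t\to\Hom(A_t,E)$ is injective. Let $\cG$ be the
cone of the evaluation map $\cA\otimes K\to E\boxtimes\cO$. Its fibres
are extensions
$$0\to E\to\cG_t\to A_t[1]\otimes K_t\to 0.$$
A subobject of height zero in $\cG_t$ meets $E$ trivially. It is
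therefore of the form $A_t[1]\otimes K'$, for a subspace $K'\subset K_t$
over which the extension splits. Injectivity forces $K'=0$. Thus $\cG_t$
is pure of height one, and Lemma~\ref{sign} with $\epsilon=-1$ gives
$\deg K<0$.

Next let $Q$ be a quotient of $\Psi^1(E)$ of positive rank. Removing
torsion does not raise the degree, so we may assume that $Q$ is locally
free outside codimension two. On that open set, relative Serre duality
turns the quotient map into a morphism
$E\boxtimes\cO\to\cA[1]\otimes Q$. On each fibre this corresponds to an
injection
$$Q_t^{\vee}\hookrightarrow\Ext^1(A_t,E)^{\vee}=\Hom(E,A_t[1]).$$
Every subobject of $A_t[1]\otimes Q_t$ comes from a subspace of $Q_t$, so
$E\to A_t[1]\otimes Q_t$ is surjective. Its kernel is pure of height one.
Lemma~\ref{sign} with $\epsilon=1$ gives $\deg Q>0$.
\end{prf}

\begin{lem}
\label{split}
Let $E$ be pure of height at least two. Then either $E$ is an extension
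of two non-zero pure objects, or $\Psi(E)$ vanishes on $U$.
\end{lem}

\begin{prf}
To obtain the extension it is enough to find a subobject $E'$ whose
height lies strictly between $0$ and that of $E$. Indeed, we can then
enlarge $E'$ by the maximal subobject of height zero in $E/E'$.

Suppose first that $v(E)$ is not proportional to $\beta$. The rational
space $\beta^{\perp}$ has signature $(1,*)$, and $Z$ does not vanish on
its positive cone. So there is a class $b\in\Lambda\cap\beta^{\perp}$
with $b^2>0$, $Z(b)>0$, and $\la b,v(E)\ra\neq 0$. Fix also a class $a$
of height one.

If $\la b,v(E)\ra<0$, use (A) to choose a semistable object
$G\in\cP((0,1))$ of class $a+Nb$ with $N\gg 0$. Then $\chi(G,E)>0$. The
phase of $G$ is close to $0$, so $\Ext^2(G,E)=\Hom(E,G)^{\vee}=0$. Hence
there is a non-zero map $G\to E$, and its image has height one.

If $\la b,v(E)\ra>0$, choose $G$ of class $a-Nb$ instead. Its phase is
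close to $1$ and $\chi(E,G)>0$, so there is a non-zero map $E\to G$. The
image has height one, and we take $E'$ to be the kernel.

Finally suppose that $v(E)$ is proportional to $\beta$, so that
$\chi(A_t,E)=0$. If $\Psi(E)\neq 0$ on $U$, then $\Ext^1(A_t,E)\neq 0$
for some $t\in U$, and there is a surjection $E\to A_t[1]$. Its kernel is
pure, has the same height as $E$, and has class $v(E)+w$. The first case
applies to this kernel.
\end{prf}

Proposition~\ref{key} now follows by induction on the height. An
extension $0\to E'\to E\to E''\to 0$ of pure objects gives exact
sequences
$$0\to\Psi^0(E')\to\Psi^0(E)\to\Psi^0(E''),\qquad
\Psi^1(E')\to\Psi^1(E)\to\Psi^1(E'')\to 0.$$
Degree is additive, and non-negative on torsion sheaves, so both
assertions pass from $E'$ and $E''$ to $E$.

We will use the proposition in the following form.

\begin{lem}
\label{decompose}
Let $E$ be pure, and suppose that $\Hom(A_t,E)$ and $\Ext^1(A_t,E)$ are
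both non-zero for general $t$. If $a$ represents $\Psi^0(E)$, then
$$\la a,\beta\ra>0\qquad\mbox{and}\qquad\la v(E)-a,\beta\ra>0.$$
\end{lem}

\begin{prf}
Both $\Psi^0(E)$ and $\Psi^1(E)$ have positive rank, and the second is
represented by $a-v(E)$. Apply Proposition~\ref{key} to each of them.
\end{prf}

\section{Base-point freeness}

\subsection{Preliminaries}

In Picard number one, Lemma~\ref{decompose} will give a contradiction at
once. In general we must vary the polarization, and the next two lemmas
say how far we can do so.

\begin{lem}
\label{ball}
Let $c$ be irreducible in $\Xi$, and put
$$\Omega:=\Big\{c+y\ \Big|\ y\in\Xi_{\R},\ y\cdot c=0,\
-y^2<\frac{(c^2)^2}{c^2+8}\Big\}.$$
\begin{enumerate}
\item[(a)] No non-zero $\xi\in\Xi$ with $\xi^2\geq -2$ is orthogonal to a
point of $\Omega$.
\item[(b)] The class $c$ is not a sum of two non-zero classes of $\Xi$
which are both non-negative on $\Omega$.
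\end{enumerate}
\end{lem}

\begin{prf}
The form is negative definite on $c^{\perp}$. By Cauchy-Schwarz, $\xi$ is
non-negative on $\Omega$ if and only if
$$\xi\cdot c\geq 0\qquad\mbox{and}\qquad
\xi^2\geq-8\Big(\frac{\xi\cdot c}{c^2}\Big)^2,$$
and in that case it is positive on $\Omega$ unless $\xi=0$. In (a),
irreducibility gives $\xi\cdot c>c^2/2$ after a change of sign, so $\xi$
is positive on $\Omega$. In (b), one summand $\xi$ would have
$0\leq\xi\cdot c\leq c^2/2$. Then $\xi^2\geq -2$, contrary to
irreducibility.
\end{prf}

For the rest of this section let $S$, $C$, and $n$ be as in
Theorem~\ref{main}, and take
$$\Xi=\Pic S+\Z(C/n),\qquad c=C/n.$$
The set $\Omega$ has compact closure in the positive cone. By (a), every
$(-2)$-curve is positive on it, so it consists of ample classes. For
$a=(r,D,*)\in\Lambda$ put
$$t(a):=r/n,\qquad \xi(a):=D+t(a)C\in\Xi.$$
As $C$ is primitive, $(r,D)\mapsto\xi$ maps $\Z\oplus\Pic S$ onto $\Xi$
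with kernel $\Z(n,-C)$.

Fix an integer $s$ with $2ns\leq C^2$, and let $w=(n,-C,s)$. The walls
for slope stability of sheaves of class $w$ are hyperplanes
$\xi^{\perp}$ with $\xi\in\Xi$, and only finitely many of them meet
$\Omega$~\cite[Section 4.C]{hl}. For $H$ off the walls, the moduli space
$M_H$ of sheaves of class $w$ consists of $\mu_H$-stable sheaves. Let $U$
be the set of locally free sheaves of class $w$ which are $\mu_H$-stable
for every $H\in\Omega$. Slope stability is a convex condition on $H$, so
it is enough to test one $H$ in each chamber. Thus $U$ is an open subset
of every $M_H$.

\begin{lem}
\label{walls}
Let $H\in\Omega$ lie on no wall. Then $U$ is dense in $M_H$. Every prime
divisor in $M_H\setminus U$ is covered by curves on which $\theta_w(x)$
has degree zero for all $x\in w^{\perp}$ of rank zero.
\end{lem}

\begin{prf}
We first show that crossing a wall changes $M_H$ only in codimension at
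least two. Let the wall be $\xi_0^{\perp}$ with $\xi_0\in\Xi$ primitive.
By Lemma~\ref{ball}(a) we have $\xi_0^2<-2$.

Consider a sheaf which is stable on one side of the wall and unstable on
the other. Take its Harder-Narasimhan factors $G_i$ for a general
polarization just beyond a general point of the wall. Their classes $w_i$
satisfy $\xi(w_i)=n_i\xi_0$ with $n_i\in\Z$. The numbers $t_i:=t(w_i)$
are positive with sum $1$.

Let $l_i$ be the divisibility of $(\rk G_i,c_1(G_i))$. Then $G_i$ has at
most $l_i$ slope stable factors, so $\dim\Hom(G_i,G_i)\leq l_i^2$. It
follows that $w_i^2\geq -2l_i^2$, and that the stack of such $G_i$ has
dimension at most $w_i^2+l_i^2$.

The pairs $(r,D)$ with $\xi\in\Z\xi_0$ form a saturated lattice of rank
two. In this lattice $d_{ij}:=t_in_j-t_jn_i$ is the determinant of the
pairs attached to $G_i$ and $G_j$. For $i\neq j$ it is therefore a
non-zero multiple of $l_il_j$. Since
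$(t_jw_i-t_iw_j)^2=d_{ij}^2\xi_0^2$, we get
\begin{eqnarray*}
2t_it_j\la w_i,w_j\ra & = & t_j^2w_i^2+t_i^2w_j^2-d_{ij}^2\xi_0^2\\
 & > & 2l_i^2l_j^2(1-t_i^2-t_j^2)\ \geq\ 4l_i^2l_j^2t_it_j.
\end{eqnarray*}
In particular $\la w_i,w_j\ra>l_i^2+l_j^2$. For $i<j$ we have
$\Ext^2(G_j,G_i)=\Hom(G_i,G_j)^{\vee}=0$. The stack of sheaves with a
filtration of this type thus has dimension at most
$$\sum_i(w_i^2+l_i^2)+\sum_{i<j}\la w_i,w_j\ra
=w^2+\sum_il_i^2-\sum_{i<j}\la w_i,w_j\ra\leq w^2-1.$$
The stack of stable sheaves has dimension $w^2+1$, which proves the
claim.

It remains to consider sheaves $A$ which are not locally free. If
$A^{\vee\vee}/A$ has length $l$, then $A^{\vee\vee}$ depends on
$w^2+2-2nl$ parameters, and the quotient depends on $(n+1)l$
parameters~\cite[Theorem 6.A.1]{hl}. Such sheaves have codimension at
least $(n-1)l\geq 1$. A divisor occurs only for $n=2$ and $l=1$. It is
covered by the lines obtained by fixing $A^{\vee\vee}$ and varying the
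quotient at a fixed point of $S$. On these lines the degree of
$\theta_w(x)$ is the rank of $x$.
\end{prf}

\subsection{The proof of Theorem~\ref{main}}

We first prove an interpolation theorem. The subscheme in it is
arbitrary, and only the bundle is general.

\begin{thm}
\label{interpolation}
Let $2ns\leq C^2$, and let $Y\subset S$ be any zero-dimensional
subscheme. For general $A\in U$, the bundle $F=A^{\vee}$, of Mukai vector
$(n,C,s)$, satisfies
$$\HH^0(S,F\otimes\cI_Y)=0\qquad\mbox{or}\qquad
\HH^1(S,F\otimes\cI_Y)=0.$$
\end{thm}

\begin{prf}
Suppose not, and let $a\in\Lambda$ represent the sheaf $\Psi^0(\cI_Y)$ on
$U$.

Let $H\in\Omega$ be rational and on no wall, and choose a positive
integer $\tau$ with $(\tau H)^2>2$. Let $\sigma$ be Bridgeland's
stability condition with
$$\alpha+i\beta=\exp(-C/n+i\tau H),$$
obtained by tilting at the slope of $w$~\cite[Section 6]{bridgeland}. For
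every $y\in\Lambda$ we have
$$\la y,\beta\ra=\tau\,\xi(y)\cdot H.$$
The stable objects of phase $1$ are the skyscraper sheaves and the shifts
$A[1]$ of $\mu_H$-stable bundles of that
slope~\cite[Theorem 0.2]{huybrechts}. Thus condition (i) of Section 3
holds for $U\subset M_H$. None of these objects maps non-trivially to
$\cI_Y$, so $\cI_Y$ is pure.

The class $m=\theta_w(-\beta)$ is a positive multiple of the Donaldson
class of $H$, which is nef~\cite[Chapter 8]{hl}. Let $B$ be a prime
divisor in $M_H\setminus U$. By Lemma~\ref{walls}, $m|_B$ is not big. So
$B\cdot m^{\dim B}=0$, and the Fujiki relation gives $q(B,m)=0$. This is
condition (ii).

Since $\xi(v(\cI_Y))=c$, Lemma~\ref{decompose} now gives
$$\xi(a)\cdot H>0\qquad\mbox{and}\qquad(c-\xi(a))\cdot H>0.$$
The class $a$ does not depend on $H$, and the allowed $H$ are dense in
$\Omega$. This contradicts Lemma~\ref{ball}(b).
\end{prf}

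We turn to Theorem~\ref{main}. A base-point free class is nef, so the
condition $q(L)\geq 0$ is necessary. For the converse, recall that a
bundle $F$ of rank $n$ and determinant $C$ induces a bundle $F^{[g]}$ on
$\Hilb^gS$, with fibre $\HH^0(F|_Y)$ at $Y$ and determinant $L$. If $F$
is stable with Mukai vector $(n,C,s)$, then $\HH^2(F\otimes\cI_Y)=0$ and
$$\chi(F\otimes\cI_Y)=n+s-n\cdot\mathrm{length}(Y).$$

Suppose that $q(L)\geq 0$, and take $s=n(g-1)$. Given $Y\in\Hilb^gS$,
Theorem~\ref{interpolation} provides an $F$ such that $F\otimes\cI_Y$ has
no cohomology. The evaluation map $\HH^0(F)\otimes\cO\to F^{[g]}$ is then
an isomorphism at $Y$. Its determinant is a section of $L$ which does not
vanish at $Y$. Hence $L$ is base-point free.

By the Fujiki relation, the image of the resulting morphism has dimension
$g$ if $q(L)=0$, and dimension $2g$ if $q(L)>0$. In the first case the
Stein factorization is a Lagrangian fibration, by Matsushita's
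theorem~\cite{matsushita99}.

Now suppose that $q(L)\geq 2n$, so that we may take $s=n(g-1)+1$. Let
$Y\in\Hilb^gS$. Consider either a second point $Y'\neq Y$ or a non-zero
tangent vector $\phi\in\Hom(\cI_Y,\cO_Y)$. Let $J$ be
$\cI_Y\cap\cI_{Y'}$ in the first case and $\ker\phi$ in the second. Then
$J$ is a proper subideal of finite colength in $\cI_Y$. So there is a
subscheme $W$ of length $g+1$ with $J\subset\cI_W\subset\cI_Y$.

Apply Theorem~\ref{interpolation} to $Y$, $Y'$, and $W$. For general $F$,
the evaluation map is surjective with one-dimensional kernel at $Y$ and
$Y'$, while $\HH^0(F\otimes\cI_W)=0$. Its maximal minors are sections of
$L$, and near $Y$ and $Y'$ they define the morphism
$$Y''\longmapsto\HH^0(F\otimes\cI_{Y''})\in\PP\HH^0(F).$$
If this morphism identified $Y$ with $Y'$, or if its differential killed
$\phi$, then the non-zero section of $F\otimes\cI_Y$ would lie in
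$F\otimes J\subset F\otimes\cI_W$. This is impossible. Thus $L$ is very
ample, and Theorem~\ref{main} is proved.

\medskip

To deduce Corollary~\ref{cone}, consider the classes $L_j=C-j\delta$ for
$0\leq j\leq n$.
\begin{itemize}
\item $L_0$ is base-point free, because $C$ is base-point free on $S$.
\item $L_1$ is very ample. Indeed $C^2\geq 8(g-1)\geq 4g$ and
$\Pic S=\Z C$, so $C$ is $g$-very ample by Knutsen~\cite{knutsen}, and
the theorem of Catanese and G\"ottsche~\cite{cg} applies.
\item For $2\leq j<n$ we have $q(L_j)\geq 2(g-1)(2j+1)\geq 2j$, so $L_j$
is very ample by Theorem~\ref{main}.
\item $L_n$ is base-point free by Theorem~\ref{main}.
\end{itemize}
If $a>0$ and $0\leq b\leq na$, then $aC-b\delta$ is a sum of $a$ classes
$L_j$ whose indices differ by at most one. If $0<b<na$, then one of these
indices lies strictly between $0$ and $n$, because $n\geq 2$. This proves
the first assertion. When $C^2=2(g-1)n^2$, the classes $L_0$ and $L_n$
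are nef and not ample. They therefore span the nef cone, and the second
assertion follows.

\begin{rmk}
The hypotheses of Theorem~\ref{main} cannot simply be dropped. If
$R\subset S$ is a smooth rational curve, then $L$ has degree
$C\cdot R-n(g-1)$ on a line in $\mathrm{Sym}^gR\cong\PP^g$. So $L$ has
base points if $C\cdot R<n(g-1)$. When $q(L)=0$, irreducibility requires
$C\cdot R>n(g-1)$, which is the same threshold.

For $n=1$ and $\Pic S=\Z C$, Knutsen's theorem shows that the correct
bound is $C^2\geq 4(g-1)$. Corollary~\ref{cone} also fails for $n=1$:
when $g=2$ and $C^2=2$, the ample class $2C-\delta$ has base
points~\cite{riess}. Finally, the case $k=5$ of Section 2 shows that our
bound for very ampleness cannot be lowered when $n=2$.
\end{rmk}

\section{Linear systems on moduli spaces of sheaves}

Proposition~\ref{key} applies to any pure object, so it also gives a
criterion on other moduli spaces. We state it for Bridgeland stability,
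which includes Gieseker stability for a general polarization.

\begin{thm}
\label{moduli}
Let $S$ be any projective K3 surface. Let $X$ be the moduli space of
stable objects of primitive class $v$, with $v^2>0$, for a generic
stability condition. Let $w\in\Lambda\cap v^{\perp}$ be primitive with
$w^2>0$, and suppose that $\theta_v(w)$ is nef. Then $\theta_v(w)$ is
base-point free, unless there is a class $a\in\Lambda\setminus\Z w$ with
$$0\leq\la a,v\ra\leq\frac{v^2}{2}\qquad\mbox{and}\qquad
a^2-\frac{\la a,w\ra^2}{w^2}\geq -2.$$
\end{thm}

\begin{prf}
Now put
$$t(a):=\la a,w\ra/w^2,\qquad\xi(a):=a-t(a)w,\qquad\Xi:=\xi(\Lambda).$$
The lattice $\Xi$ lies in $w^{\perp}$ and has signature $(1,*)$. If no
class $a$ as in the statement exists, then $c=v$ is irreducible in $\Xi$.
Let $\Omega$ be as in Lemma~\ref{ball}.

Every ample class on $X$ arises through (C) from a stability condition in
the chamber defining $X$~\cite[Theorem 1.2]{mmp}. Choose such a class
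$\theta_v(\alpha)$ with $\alpha$ close to $w$ and
$\alpha^{\perp}\cap\Lambda=\Z v$. Normalize the central charge to be
$\la\alpha+i\beta_0,-\ra$, with the objects of $X$ of phase $1/2$.

The set of $\beta$ such that $\la\beta,v\ra>0$ and $\alpha,\beta$ span a
positive definite plane is convex. It contains $\beta_0$, and it contains
$\Omega$ when $\alpha$ is close enough to $w$. By the choice of $\alpha$,
none of the corresponding central charges vanishes on a $(-2)$-class or
lies on a wall for $v$. Bridgeland's covering
theorem~\cite[Theorem 1.1]{bridgeland} therefore gives a continuous
family of stability conditions $\sigma_{\beta}$, $\beta\in\Omega$, for
which all objects of $X$ are stable of phase $1/2$. Moreover
$Z(w)=\la\alpha,w\ra>0$.

Next we examine the walls for $w$ in $\Omega$. Let $a$ be the class of a
stable factor of a $\sigma_{\beta}$-semistable object of class $w$ and
phase $0$. Then
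$$a^2\geq -2,\qquad\la a,\beta\ra=0,\qquad
0<\la a,\alpha\ra\leq\la w,\alpha\ra.$$
As $\overline{\Omega}$ is compact, these classes lie in a finite set
which is independent of $\alpha$ near $w$. Having chosen $\alpha$ close
enough to $w$, we get $t(a)\geq 0$, and then $t(a)>0$ by
Lemma~\ref{ball}(a).

In particular there are finitely many walls, each contained in some
$\xi_0^{\perp}$ with $\xi_0\in\Xi$ primitive and $\xi_0^2<-2$. The
Harder-Narasimhan factors just beyond a general point of a wall have
classes $w_i=t_iw+n_i\xi_0$, with $t_i>0$ and $\sum t_i=1$. The dimension
count in Lemma~\ref{walls} now applies unchanged, with $l_i$ the
divisibility of $w_i$. Hence the spaces $M_{\sigma_{\beta}}(w)$, for
$\beta\in\Omega$ off the walls, share an open subset $U$ whose complement
in each of them has codimension at least two. For rational such $\beta$,
conditions (i) and (ii) hold, with $m$ ample by (C).

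Let $E\in X$, and suppose that $\Hom(A,E)\neq 0$ for general $A\in U$.
Since $\chi(A,E)=0$, we also have $\Ext^1(A,E)\neq 0$. If $a$ represents
$\Psi^0(E)$, then Lemma~\ref{decompose} shows that $\xi(a)$ and
$v-\xi(a)$ are positive on a dense subset of $\Omega$. This contradicts
Lemma~\ref{ball}(b).

So ${\bf R}\Hom(A,E)=0$ for some $A\in U$. As $E'$ varies in $X$, the
complexes ${\bf R}\Hom(A,E')$ are concentrated in degrees $0$ and $1$.
Their determinant gives a section of $\theta_v(w)$ which does not vanish
at $E$.
\end{prf}

\end{document}
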